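\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem*{Problem}{Problem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{The critical exponent for global positivity\\ in the semilinear biharmonic heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask for which $p$ the equation $\partial_tu+\Delta^2u=u^p$ has positive solutions in $\R^N\times(0,\infty)$. Grunau, Miyake and Okabe constructed such solutions for $p>1+4/\beta_*$, where $\beta_*<N$ is the supremum of those $\beta$ for which the linear flow keeps $|x|^{-\beta}$ positive. Nonexistence was known for $p\le 1+4/N$.

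We show that in no dimension is $1+4/N$ the critical exponent for positive solutions. For $N\le6$ we close the gap: positive global solutions exist if and only if $p>1+4/\beta_*$. For small solutions this exponent is critical in every dimension. For weak solutions in large dimensions it is not, and the critical exponent is $1+4/(N-4+o(1))$. We also raise the lower bound for $\beta_*$ from $(N+1)/2$ to $5(N-1)/6$ for $N\ge7$.
\end{abstract}

\section{Introduction}

We study the sign of global solutions to
\begin{equation}\label{eq}
\partial_tu+\Delta^2u=|u|^{p-1}u\quad\text{in}\quad\R^N\times(0,\infty),\qquad N\ge1,\ p>1.
\end{equation}
The kernel $G$ of the semigroup $S(t)=e^{-t\Delta^2}$ changes sign, so positive data need not produce positive solutions; see the survey \cite{BG}.

Some of Fujita's second order theory survives. There is no positive global solution if $p\le1+4/N$ \cite{EGKP}. If $p>1+4/N$, there are small global solutions \cite{CM}, and for suitable data they become positive on every compact set \cite{FGG}. Grunau, Miyake and Okabe obtained solutions that are positive everywhere and at all times.

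\begin{Proposition}[{\cite[Theorems 1.2--1.4]{GMO}}]\label{P:GMO}
Let $0<\beta<N$.
\begin{itemize}
\item[\rm(i)] $S(t)|x|^{-\beta}$ is positive in $\R^N\times(0,\infty)$ if $N\ge3$ and $\beta\le(N+1)/2$, if $N=2$ and $\beta\le1/2$, and if $N=1$ and $\beta\le7/16$. It changes sign if $\beta$ is close to $N$.
\item[\rm(ii)] If $S(t)|x|^{-\beta}$ is positive and $p=1+4/\beta$, then for small $\varepsilon>0$ equation \eqref{eq} has a solution with initial datum $\varepsilon|x|^{-\beta}$ and $0<u\le C\varepsilon/(|x|^\beta+t^{\beta/4})$.
\end{itemize}
\end{Proposition}

Put
\[
\beta_*:=\sup\{\beta\in(0,N):S(t)|x|^{-\beta}>0\text{ in }\R^N\times(0,\infty)\}\in(0,N),\qquad p_*:=1+\frac4{\beta_*}.
\]
The fact that a single threshold separates positivity from sign change is due to Miyake \cite{Mi}, who also treats polyharmonic equations and eventual global positivity. We include the short proof that we need in Lemma~\ref{L:F}. Positive global solutions thus exist for $p>p_*$. To our knowledge the interval $1+4/N<p\le p_*$ has remained open.

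\begin{Problem}
Does \eqref{eq} have a positive global solution for every $p>1+4/N$? If not, what is the critical exponent?
\end{Problem}

Our nonexistence results require no initial condition, symmetry or growth restriction.

\begin{Definition}
A nonnegative $u\in L^p_{\rm loc}(\R^N\times(0,\infty))$ is a \emph{weak supersolution} if $\partial_tu+\Delta^2u\ge u^p$ in the sense of distributions. It is a \emph{weak solution} if equality holds.
\end{Definition}

The first question has a negative answer in every dimension.

\begin{Theorem}\label{T:gap}
Let $N\ge1$ and
\[
1<p\le1+\frac4{N-\gamma_N},\qquad \gamma_N:=\frac{15N(N+2)}{16(N^2+14N+36)}\in(0,1).
\]
Then $u=0$ is the only nonnegative weak supersolution of \eqref{eq}.
\end{Theorem}

Our main result answers the second question for $N\le6$, including the endpoint.

\begin{Theorem}\label{T:main}
Let $1\le N\le6$ and $p>1$. The following are equivalent.
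\begin{itemize}
\item[\rm(a)] $p>p_*$.
\item[\rm(b)] Equation \eqref{eq} has a bounded positive classical solution.
\item[\rm(c)] Equation \eqref{eq} has a nontrivial nonnegative weak supersolution.
\end{itemize}
\end{Theorem}

The equation is autonomous. So in the nonexistence ranges of these theorems, a global solution that does not eventually vanish takes negative values at arbitrarily large times.

The solutions in Proposition~\ref{P:GMO} satisfy $u^{p-1}\le C\varepsilon^{p-1}/t$. Among such small solutions, $p_*$ is critical in all dimensions.

\begin{Theorem}\label{T:small}
Let $N\ge1$ and $1<p<p_*$. There is $\varepsilon_0=\varepsilon_0(N,p)>0$ with the following property. If $T>0$ and a nonnegative weak solution satisfies $u^{p-1}\le\varepsilon_0/t$ for $t>T$, then $u=0$ for $t>T$.
\end{Theorem}

Next we estimate $\beta_*$. For $N\ge6$ this enlarges the range in Proposition~\ref{P:GMO}\,(i), and with it the explicit range of $p$ for which positive solutions exist.

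\begin{Theorem}\label{T:beta}
\begin{itemize}
\item[\rm(i)] $\beta_*>N-2$ for $N\le7$, and $\beta_*>\frac56(N-1)$ for $N\ge7$.
\item[\rm(ii)] $\displaystyle\frac{2+\sqrt2}4\le\liminf_{N\to\infty}\frac{\beta_*}N\le\limsup_{N\to\infty}\frac{\beta_*}N\le\frac{2+\sqrt3}4$.
\item[\rm(iii)] $\beta_*<N-4$ for $N\ge80$.
\end{itemize}
\end{Theorem}

For $0<\beta<N-4$ and $p=1+4/\beta$, equation \eqref{eq} has the familiar stationary weak solution
\begin{equation}\label{sing}
u=\big[\beta(\beta+2)(N-2-\beta)(N-4-\beta)\big]^{\beta/4}|x|^{-\beta}.
\end{equation}
By (iii), the implication (c)$\Rightarrow$(a) of Theorem~\ref{T:main} is therefore false for $N\ge80$. In large dimensions \eqref{sing} is asymptotically optimal.

\begin{Theorem}\label{T:large}
Let $p_c(N)$ be the infimum of all $p>1$ for which \eqref{eq} has a nontrivial nonnegative weak solution. Then
\[
\frac4{p_c(N)-1}=N-4+o(1)\quad\text{as}\quad N\to\infty.
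\]
The same holds for weak supersolutions.
\end{Theorem}

\begin{Remark}
We do not determine $p_c(N)$ exactly for $N\ge7$. In these dimensions we also do not know whether a bounded positive solution can exist for some $p\le p_*$. If $p<p_*$, it cannot be small, by Theorem~\ref{T:small}.
\end{Remark}

The proofs combine the test function method \cite{MP} and Kaplan's argument \cite{Ka} with a nonnegative self-similar weight $\zeta$ that satisfies $\partial_t\zeta\ge\Delta^2\zeta$ and \emph{decays} in time at the origin. Such a weight forces every nonnegative supersolution to gain mass at a polynomial rate. For Theorem~\ref{T:main} we build the optimal weight from the first zero of $S(t)|x|^{-\beta_*}$; the main difficulty is to prove that it is positive. The quadratic forms used for this are radial variants of Maz'ya's weighted positivity of $\Delta^2$ \cite{Ma}. One step is a monotonicity property of Lorch--Szeg\H o type, in the spirit of \cite{GG}.

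Section~\ref{S2} collects facts on self-similar profiles and the adjoint equation. In Section~\ref{S3} we prove Theorem~\ref{T:beta} and construct the optimal weight. Section~\ref{S4} contains the proofs of the remaining theorems.

\section{Preliminaries}\label{S2}

We identify radial functions with their profiles and write
\[
\theta=r\frac d{dr},\qquad\rho=\frac{r^4}4,\qquad Q(\theta)=\theta(\theta-2)(\theta+N-2)(\theta+N-4),
\]
so that $r^4\Delta^2=Q(\theta)$. The operators
\[
L_\gamma=\Delta^2-\tfrac14(\theta+N-\gamma),\qquad L^*_\gamma=\Delta^2+\tfrac14(\theta+\gamma)
\]
are formally adjoint in $L^2(\R^N)$. If $\zeta(x,t)=t^{-\gamma/4}Z(xt^{-1/4})$, then
\begin{equation}\label{zeta}
\partial_t\zeta-\Delta^2\zeta=-t^{-\gamma/4-1}(L_\gamma^*Z)(xt^{-1/4}).
\end{equation}

\subsection{Self-similar profiles}

For $\beta>0$ define $F_\beta$ by
\[
u_\beta(r,t):=\int_{\R^N}e^{-t|\xi|^4}|\xi|^{\beta-N}e^{ix\cdot\xi}\,d\xi=t^{-\beta/4}F_\beta(rt^{-1/4}),\qquad r=|x|.
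\]
Then $F_\beta$ is smooth with bounded derivatives, $F_\beta(0)>0$, $\Delta F_\beta=-F_{\beta+2}$ and $L_{N-\beta}F_\beta=0$. The function $u_N$ is a positive multiple of $G$. For $\beta<N$, $u_\beta$ is a positive multiple of $S(t)|x|^{-\beta}$.

Since $G(\cdot,1)$ is a Schwartz function with integral one, for $\beta<N$ we have $\theta^jF_\beta=O(r^{-\beta})$ for all $j$. Moreover $r^\beta F_\beta(r)$ has a positive limit as $r\to\infty$, locally uniformly in $\beta\in(0,N)$. Hence $\{\beta\in(0,N):F_\beta>0\}$ is open, as observed in \cite{GMO}.

\begin{Lemma}\label{L:F}
\begin{itemize}
\item[\rm(i)] $F_\beta>0$ for $0<\beta<\beta_*$. The function $F_{\beta_*}$ is nonnegative and has a zero. For $\beta_*<\beta<N$, $F_\beta$ takes negative values.
\item[\rm(ii)] If $\eta$ is the first zero of $F_\beta$ and $\beta<b<\beta+4$, then $F_b(\eta)<0$.
\end{itemize}
\end{Lemma}

\begin{proof}
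Expressing $|\xi|^{\mp4\alpha}$ as integrals of $e^{-s|\xi|^4}$ gives
\begin{align*}
F_{\beta-4\alpha}(r)&=\frac1{\Gamma(\alpha)}\int_0^\infty u_\beta(r,1+s)s^{\alpha-1}\,ds&&(0<4\alpha<\beta),\\
F_{\beta+4\alpha}(r)&=\frac\alpha{\Gamma(1-\alpha)}\int_0^\infty\big[u_\beta(r,1)-u_\beta(r,1+s)\big]s^{-1-\alpha}\,ds&&(0<\alpha<1).
\end{align*}
By the first formula, $F_\beta\ge0$ implies $F_b>0$ for $0<b<\beta$. Together with continuity in $\beta$ and openness, this gives (i). The second formula gives (ii).
\end{proof}

\subsection{The adjoint equation}

In this subsection $0<\gamma<N$ or $\gamma=2$. The equation $L_\gamma^*V=0$ has two solutions that are smooth on $\R^N$, given by power series: $I_0=1+O(r^4)$ and
\begin{equation}\label{I2}
I_2=r^2\sum_{k\ge0}(-1)^kc_k\rho^k,\qquad c_0=1,\quad c_k=\frac{4k-2+\gamma}{Q(4k+2)}\,c_{k-1}.
\end{equation}

\begin{Lemma}\label{L:K}
There is a solution $K>0$ of $L_\gamma^*K=0$ on $(0,\infty)$ with $(r^{N-2}K)'<0$. At infinity, $K$ and its derivatives decay faster than any power. If $N\ge2$, then $K(r)\to\infty$ as $r\to0$. If $N=1$, then $K$ is smooth up to $0$ and $K'(0)<0$.
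\end{Lemma}

\begin{proof}
Define $K$ by Mellin inversion from
\[
M(s)=\int_0^\infty Kr^{s-1}\,dr=2^s\,\frac{\Gamma(\frac s2)\Gamma(\frac{s+2-N}2)}{\Gamma(\frac{s+4-\gamma}4)},\qquad\operatorname{Re}s>\max\{0,N-2\}.
\]
The function $M$ is holomorphic there and decays exponentially on vertical lines. This gives smoothness and rapid decay of $K$. The identity $4Q(-s)M(s)=(s+4-\gamma)M(s+4)$ is the equation $L_\gamma^*K=0$.

By the duplication formula,
\[
M(s)=c\,4^s\,\Gamma(\tfrac s4)\Gamma(\tfrac{s+2}4)\Gamma(\tfrac{s+2-N}4)\Gamma(\tfrac{s+4-N}4)\big/\Gamma(\tfrac{s+4-\gamma}4),\qquad c>0.
\]
Now $\Gamma(\frac{s+a}4)$ is the Mellin transform of $4r^ae^{-r^4}$. For $a\le a'$, the quotient $\Gamma(\frac{s+a}4)/\Gamma(\frac{s+a'}4)$ is the Mellin transform of a positive measure, by the beta integral. We pair the denominator of $M$ with the factor $a=4-N$ if $\gamma<N$, and with the factor $a=2$ if $\gamma=2$. It follows that
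\[
K(r)=r^{2-N}\int_0^\infty e^{-(r/\lambda)^4}\,d\nu(\lambda)
\]
for a positive measure $\nu$. Hence $K>0$ and $(r^{N-2}K)'<0$, and $K(0+)=\infty$ if $N\ge3$.

If $N=2$, then $K$ is decreasing, and it is unbounded because $M$ has a double pole at $0$. If $N=1$, the equation is regular at $0$ and $M(s)=2\sqrt\pi\,\Gamma(s)/\Gamma(\frac{s+4-\gamma}4)$. The residue at $s=-1$ gives $K'(0)=-2\sqrt\pi/\Gamma(\frac{3-\gamma}4)<0$.
\end{proof}

In particular $I_0,I_2,K$ are linearly independent. The Lagrange bracket
\[
[V,Y]=r^{N-1}\Big(Y(\Delta V)'-Y'\Delta V+V'\Delta Y-V(\Delta Y)'+\frac r4VY\Big)
\]
satisfies $[V,Y]'=r^{N-1}(YL_\gamma^*V-VL_\gamma Y)$. So it is constant if $L_\gamma^*V=L_\gamma Y=0$.

For $\eta>0$ let $C_\eta$ be the solution of $L_\gamma^*C_\eta=0$ with
\[
C_\eta(\eta)=C_\eta'(\eta)=C_\eta''(\eta)=0,\qquad C_\eta'''(\eta)=-1.
\]
If $L_\gamma Y=0$ and the derivatives of $Y$ grow at most polynomially at infinity, then
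\begin{equation}\label{br}
[K,Y]=0,\qquad[C_\eta,Y]=-\eta^{N-1}Y(\eta).
\end{equation}
For every $c\in\R$, the function
\begin{equation}\label{V}
V=cK-C_\eta\mathbf 1_{(0,\eta)}\in C^2(0,\infty)\quad\text{satisfies}\quad L_\gamma^*V=-\delta_\eta.
\end{equation}
Also $(C_\eta/K)'<0$ immediately to the left of $\eta$.

\begin{Lemma}\label{L:Z}
Let $0<\gamma<N$ and $F=F_{N-\gamma}$. Then $C_\eta\in\operatorname{span}\{I_0,I_2,K\}$ if and only if $F(\eta)=0$. In that case there is a function $Z$ of the form \eqref{V} with $Z=\alpha_0I_0+\alpha_2I_2$ on $(0,\eta)$ for some $\alpha_0,\alpha_2\in\R$. Thus $Z\in C^2(\R^N)$, and $-L_\gamma^*Z$ is the surface measure of the sphere $\{|y|=\eta\}$.
\end{Lemma}

\begin{proof}
The solutions $V$ with $[V,F]=0$ form a three-dimensional space. It contains $K$ by \eqref{br}. It contains $I_0$ and $I_2$, as one sees by letting $r\to0$. So these three functions span it, and the claims follow from \eqref{br}.
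\end{proof}

\section{The linear problem}\label{S3}

\subsection{Weighted inequalities}

Let $\kappa\in\R$, $\tau=\log r$ and $V=r^\kappa z(\tau)$. Let $e_1,\dots,e_4$ be the elementary symmetric functions of $\kappa$, $\kappa-2$, $\kappa+N-2$, $\kappa+N-4$. Then
\begin{equation}\label{z}
r^{4-\kappa}L_\gamma^*V=z''''+e_1z'''+e_2z''+e_3z'+e_4z+\rho\big(z'+(\kappa+\gamma)z\big).
\end{equation}
Multiplying by $z$ and integrating by parts leads, since $d\rho/d\tau=4\rho$, to the form
\[
\mathcal Q[z]=\int\Big((z'')^2-e_2(z')^2+\big(e_4+(\kappa+\gamma-2)\rho\big)z^2\Big)\,d\tau.
\]
We say that $(H_r)$ \emph{holds} if, for some $\kappa$, the form $\mathcal Q$ taken over $(\log r,\infty)$ is nonnegative for all rapidly decaying $z$ with $z=z'=0$ at $\log r$.

\begin{Lemma}\label{L:H}
$(H_r)$ holds in each of the following cases.
\begin{itemize}
\item[\rm(a)] $r>0$, $\gamma\ge2$, $\beta:=N-\gamma\ge2$ and
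\begin{equation}\label{cond}
\beta(\beta-2)+\gamma(\gamma-2)-4(\beta-1)(\gamma-1)\le2\sqrt{\beta(\beta-2)\gamma(\gamma-2)}.
\end{equation}
\item[\rm(b)] $r>0$, $\gamma=2$ and $N\le7$.
\item[\rm(c)] $N\le6$, $0<\gamma<2$ and $r\ge r_1$, where $r_1^4/4=24N(N+2)/(2+\gamma)$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) Take $\kappa=2-\gamma$. The term with $\rho$ drops out, and \eqref{cond} reads $e_2\le2\sqrt{e_4}$. Now use $\|z'\|_2^2\le\|z\|_2\|z''\|_2$.

(b) For $\gamma=2$ and $N\ge4$, condition \eqref{cond} reads $N^2-10N+20\le0$, which is true for $4\le N\le7$. For $N\le3$ take $\kappa=2-N/2>0$. The four numbers are then $\pm N/2$ and $\pm(N-4)/2$, so $e_2\le0\le e_4$.

(c) Take $\kappa=3$, so that $e_2=N^2+8N+2$ and $e_4=3(N^2-1)$. Put $\mu=e_2/2$, $d=\mu^2-e_4$ and $v=12N(N+2)$:
\[
\begin{array}{c|cccccc}
N&1&2&3&4&5&6\\\hline
d&30.25&112&282.25&580&1050.25&1744\\
v&36&96&180&288&420&576
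\end{array}
\]
Translate $\tau$ so that the interval becomes $(0,\infty)$. As $r\ge r_1$, we have $(1+\gamma)\rho\ge ve^{4\tau}$. With $h=z''+\mu z$ we get
\[
\mathcal Q[z]\ge\|h\|_2^2-\int_0^\infty(d-ve^{4\tau})_+z^2\,d\tau.
\]
From $z(\tau)=\mu^{-1/2}\int_0^\tau\sin(\sqrt\mu(\tau-s))h(s)\,ds$ we obtain $z(\tau)^2\le\frac13\tau^3\|h\|_2^2$. The table shows $d\le3.1v<e^{1.2}v$, so $(d-ve^{4\tau})_+\le4d(0.3-\tau)_+$. The last integral is therefore at most $\frac1{15}d\,(0.3)^5\|h\|_2^2\le0.3\|h\|_2^2$.
\end{proof}

\begin{Lemma}\label{L:P}
Let $0<\gamma<N$ or $\gamma=2$. Suppose that $(H_r)$ holds for all $r\ge r_0>0$.
\begin{itemize}
\item[\rm(i)] $(C_\eta/K)'<0$ on $[r_0,\eta)$ for every $\eta>r_0$.
\item[\rm(ii)] Let $Y\not\equiv0$ be as in \eqref{br}, with $Y(r_0)=Y'(r_0)=0$. Then $Y''(r_0)\ne0$, and $Y$ has no zero in $(r_0,\infty)$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) Otherwise let $r$ be the largest zero of $(C_\eta/K)'$ in $[r_0,\eta)$. Then $c:=C_\eta(r)/K(r)>0$. The function $V$ in \eqref{V} satisfies $V(r)=V'(r)=0$ and $V(\eta)>0$. Multiplying \eqref{z} by $z$ and integrating over $(\log r,\infty)$ gives
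\[
\mathcal Q[z]=-\eta^{3-\kappa}z(\log\eta)<0,
\]
which contradicts $(H_r)$.

(ii) If $Y''(r_0)=0$, then $[K,Y]=0$ forces $Y'''(r_0)=0$, so $Y\equiv0$. Hence $Y''(r_0)\neq0$. Suppose $Y(\eta)=0$ with $\eta>r_0$, and choose $c$ so that $W=cK-C_\eta$ vanishes at $r_0$. By \eqref{br},
\[
0=[W,Y]=r_0^{N-1}W'(r_0)Y''(r_0).
\]
So $W'(r_0)=0$, that is, $(C_\eta/K)'(r_0)=0$. This contradicts (i).
\end{proof}

\subsection{Bounds for the threshold}

\begin{proof}[\bf Proof of Theorem~\ref{T:beta}]
We first show that $F_\beta>0$, and hence $\beta<\beta_*$, whenever $\beta$ and $\gamma$ are as in Lemma~\ref{L:H}\,(a).

Suppose $F_\beta(\eta)=0$, and take $Z$ from Lemma~\ref{L:Z}. By Lemma~\ref{L:P}\,(i), $Z/K$ increases on $(0,\eta)$. It tends to $0$ as $r\to0$, so $Z(\eta)>0$. Put $\kappa=2-\gamma$ and $z=r^{-\kappa}Z$. As $\tau\to-\infty$, the derivatives of $z$ decay exponentially and $z$ has a limit $z_-$. Multiplying \eqref{z} by $z$ and integrating over $\R$ gives
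\[
\mathcal Q[z]-\tfrac12e_3z_-^2=-\eta^{3-\kappa}z(\log\eta)<0.
\]
If $\gamma>2$, then $z_-=0$ and $z\in H^2(\R)$, so $\mathcal Q[z]\ge0$ as in Lemma~\ref{L:H}\,(a). If $\gamma=2$, then $e_4=0$, $e_2\le0$ and $e_3=-2(N-2)(N-4)\le0$. In both cases we have a contradiction.

(i) The choice $\gamma=2$ gives $\beta_*>N-2$ for $4\le N\le7$. For $N\le3$ this follows from Proposition~\ref{P:GMO}. For $N\ge7$ put $v=(N-1)/6\ge1$, $\beta=5v$ and $\gamma=v+1$. The left side of \eqref{cond} equals $6v^2-6v-1$. The right side equals
\[
2\sqrt{(25v^2-10v)(v^2-1)}\ge6v(v-1).
\]
So \eqref{cond} holds.

(ii), (iii) If $\beta=bN$ with $\frac12<b<\frac{2+\sqrt2}4$, then $8b(1-b)>1$, and \eqref{cond} holds for large $N$. This proves the lower bound in (ii).

Now let $F_\beta\ge0$ with $4<\beta<N$, and put $m(s)=\int_0^\infty F_\beta r^{s-1}\,dr$ for $0<s<\beta$. By H\"older's inequality $m$ is log-convex. Integrating $Q(\theta)F_\beta=\rho(\theta+\beta)F_\beta$ against $r^{s-1}$, we find that
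\[
R(s):=\frac{s(s+2)(N-2-s)(N-4-s)}{\beta-4-s}=\frac{m(s+4)}{4m(s)}
\]
is nondecreasing on $(0,\beta-4)$.

If $\beta_*/N\to b$ along a subsequence, then $x^2(1-x)^2/(b-x)$ is therefore nondecreasing on $(0,b)$. This means $3x^2-(1+4b)x+2b\ge0$ there. Taking $x=(1+4b)/6$ gives $16b^2-16b+1\le0$, so $b\le\frac{2+\sqrt3}4$.

For $\beta=N-4$ we have
\[
R(N-24)=\tfrac{55}2(N-24)(N-22),\qquad R(N-20)=24(N-20)(N-18).
\]
The quotient of the first by the second increases with $N$, and equals $89320/89280>1$ at $N=80$. So $F_{N-4}$ takes negative values for $N\ge80$, which gives (iii).
\end{proof}

\subsection{A positive adjoint profile for $N\le6$}

\begin{Proposition}\label{P:Z}
Let $N\le6$ and $0<\gamma<\min\{2,N\}$. Suppose that $F=F_{N-\gamma}$ has a zero, and let $\eta$ be the first one. Then the function $Z$ of Lemma~\ref{L:Z} is positive on $\R^N$.
\end{Proposition}

\begin{proof}
Put $f=F_N$ and $g=F_{N+2}=-\Delta f$. Both are Schwartz functions. Integrating $L_0f=0$ once gives
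\begin{equation}\label{fg}
g'=-\tfrac r4f,\qquad(r^{N-1}f')'=-r^{N-1}g.
\end{equation}
Since $\gamma<2$, Lemma~\ref{L:F}\,(ii) gives $f(\eta)<0$ and $g(\eta)<0$.

\smallskip\noindent\emph{Step 1: a formula for $Z(0)$.}
Let $\zeta$ be as in \eqref{zeta}. The function $t\mapsto\int G(x,t-1)\zeta(x,t)\,dx$ tends to $Z(0)$ as $t\searrow1$, and to $0$ as $t\to\infty$. By \eqref{zeta} and Lemma~\ref{L:Z}, its derivative is a positive constant times
\[
t^{-\gamma/4-1}\Big(\frac t{t-1}\Big)^{N/4}f\Big(\eta\Big(\frac t{t-1}\Big)^{1/4}\Big).
\]
We integrate over $(1,\infty)$ and substitute $1/t=1-\eta^4/s^4$. For some $c_0>0$ this yields
\begin{equation}\label{Z0}
Z(0)=-c_0\int_\eta^\infty sf(s)w(s)\,ds,\qquad w(s)=s^{N-6}\Big(1-\frac{\eta^4}{s^4}\Big)^{\gamma/4-1}.
\end{equation}

\noindent\emph{Step 2: $Z(0)>0$.}
Let $j\in(\eta,\infty]$ be the first zero of $g$ after $\eta$, with $j=\infty$ if there is none. We claim that $f<0$ on $[\eta,j)$. Otherwise, at the first zero of $f$ in this interval we have $f'\ge0$ and $g<0$. By \eqref{fg}, the inequalities $f>0$, $f'>0$, $g<0$ then hold from there on. This contradicts the decay of $f$.

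So the part of the integral in \eqref{Z0} over $(\eta,j)$ is negative. If $j=\infty$, we are done. If $j<\infty$, put
\[
X(r)=\int_j^rg(s)s^{N-3}\,ds,\qquad Y=r^{2-N}X.
\]
Then $(\theta+N-2)Y=g$. By \eqref{fg},
\[
\theta(\theta-2)(\theta+N-4)g=-\tfrac14r^2\theta(\theta+N-2)f=\rho g.
\]
Hence $L_2Y=0$. Moreover $Y(j)=Y'(j)=0$ and $Y''(j)=g'(j)/j\ge0$. Lemmas~\ref{L:H}\,(b) and~\ref{L:P}\,(ii), applied with the parameter $2$ in place of $\gamma$, show that $X>0$ on $(j,\infty)$.

The binomial series gives $w=\sum_{i\ge0}a_is^{N-6-4i}$ with $a_i>0$. Because $N\le6$, the function
\[
\phi(s):=-s^{3-N}w'(s)=\sum_{i\ge0}(6-N+4i)a_is^{-4-4i}
\]
decreases to $0$. Since $g(j)=X(j)=0$ and $X$ is bounded, two integrations by parts give
\[
\int_j^\infty sfw\,ds=4\int_j^\infty gw'\,ds=-4\int_j^\infty X'\phi\,ds=4\int_j^\infty X\phi'\,ds\le0.
\]
Thus $\alpha_0=Z(0)>0$.

\smallskip\noindent\emph{Step 3: $(I_2/K)'>0$ on $(0,r_1]$, with $r_1$ as in Lemma~\ref{L:H}.}
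By \eqref{I2},
\[
\theta(r^{N-2}I_2)=r^N\sum_{k\ge0}(-1)^k(N+4k)c_k\rho^k.
\]
For $k\ge1$, the modulus of the ratio of the $k$-th term to the preceding one is
\[
\frac{(4k-2+\gamma)\rho}{4k(4k+2)(4k+N-4)(4k+N-2)}\le\frac{(2+\gamma)\rho}{24N(N+2)}\le1,
\]
and the first inequality is strict for $k\ge2$. So $r^{N-2}I_2$ is positive and increasing on $(0,r_1]$. The claim follows since $(r^{N-2}K)'<0$.

\smallskip\noindent\emph{Step 4: $Z/K$ increases on $(0,\eta)$.}
On this interval $(Z/K)'=-(C_\eta/K)'$. This is positive near $\eta$. By Lemmas~\ref{L:H}\,(c) and~\ref{L:P}\,(i), it is also positive on $[r_1,\eta)$ if $r_1<\eta$. Hence
\[
q:=\frac{(Z/K)'}{(I_2/K)'},\qquad\text{defined on }J=(0,\min\{r_1,\eta\}),
\]
is positive near the right endpoint of $J$.

Suppose $q'(r)=0$ for some $r\in J$. For a suitable $\lambda$, the solution
\[
\alpha_0I_0+(\alpha_2-q(r))I_2-\lambda K
\]
then vanishes at $r$ together with its first two derivatives. It is nontrivial because $\alpha_0\ne0$, so it is a nonzero multiple of $C_r$. Lemma~\ref{L:Z} gives $F(r)=0$, which is impossible for $r<\eta$. So $q$ is strictly monotone.

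If $q$ were not positive throughout $J$, then $Z/K$ would therefore decrease near $0$. For $N\ge2$ this is impossible, because $Z/K$ is positive near $0$ and tends to $0$. For $N=1$ it is impossible because $(Z/K)'(0)=-Z(0)K'(0)/K(0)^2>0$.

Thus $Z/K$ is positive near $0$, increasing on $(0,\eta)$ and constant on $[\eta,\infty)$. Hence $Z>0$.
\end{proof}

\section{Nonexistence of positive solutions to \eqref{eq}}\label{S4}

Throughout this section $\beta:=4/(p-1)$.

\subsection{A general criterion}

\begin{Proposition}\label{P:crit}
Let $\gamma,\delta>0$. Let $Z\in C^2(\R^N)$ be radial, positive almost everywhere and smooth outside a ball. Suppose that $|D^iZ(y)|\le C|y|^{-\gamma-\delta}$ outside this ball for $0\le i\le3$, and that $L_\gamma^*Z\le0$ in the sense of distributions. If $\beta\ge N-\gamma$, then every nonnegative weak supersolution of \eqref{eq} vanishes.
\end{Proposition}

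\begin{proof}
Suppose $u\ne0$. By Jensen's inequality, an average of translates of $u$ in space and forward in time is again a supersolution. After mollifying, we may thus assume that $u$ is smooth on $\R^N\times[0,\infty)$ and that $u(\cdot,t_0)\not\equiv0$ for some $t_0>0$.

Let $\chi$ be smooth with $0\le\chi\le1$, $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Fix $t,R>0$ and $\ell>4p/(p-1)$. For $s\ge t$, test with $\varphi(x,s)=[\chi(|x|/R)\chi((s-t)/R^4)]^\ell$. Young's inequality gives
\[
\int u(x,t)\varphi(x,t)\,dx+\iint u^p\varphi\le\iint u\,(|\partial_s\varphi|+|\Delta^2\varphi|)\le\frac12\iint u^p\varphi+CR^{N-\beta}.
\]
Hence
\begin{equation}\label{mass}
\int_{B_R}u(x,t)\,dx\le CR^{N-\beta}\qquad\text{for all }R,t>0.
\end{equation}

Let $\zeta$ be as in \eqref{zeta} and put $m(t)=\int u\zeta\,dx$. Recall that $N-\beta\le\gamma$. Summing \eqref{mass} over dyadic annuli gives, for $\Lambda\ge1$,
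\begin{equation}\label{tail}
m(t)\le Ct^{(N-\beta-\gamma)/4},\qquad\int_{|x|\ge\Lambda t^{1/4}}u\zeta\,dx\le C\Lambda^{-\delta}t^{(N-\beta-\gamma)/4}.
\end{equation}
In particular $m$ is bounded on $[1,\infty)$.

Next we test with $\zeta\chi(|x|/R)$ and use $\partial_t\zeta-\Delta^2\zeta\ge0$. By \eqref{mass}, the terms in which $\chi$ is differentiated are $O(R^{-1-\delta})$, locally uniformly in $t>0$. Letting $R\to\infty$ gives
\begin{equation}\label{mono}
m(t_2)-m(t_1)\ge\int_{t_1}^{t_2}\!\!\int u^p\zeta\,dx\,dt\qquad(0<t_1<t_2).
\end{equation}
So $m(t)\ge m(t_0)>0$ for $t\ge t_0$. By \eqref{tail} we can fix $\Lambda$ such that $\int_{|x|\le\Lambda t^{1/4}}u\zeta\,dx\ge m(t_0)/2$ for all $t\ge\max\{1,t_0\}$. For these $t$, H\"older's inequality yields
\[
\int u^p\zeta\,dx\ge c\Big(\int_{|x|\le\Lambda t^{1/4}}\zeta\,dx\Big)^{1-p}=c'\,t^{-(N-\gamma)/\beta}\ge\frac{c'}t,\qquad c'>0.
\]
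By \eqref{mono}, $m$ is unbounded, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{T:main}]
If $p>p_*$, Lemma~\ref{L:F}\,(i) and Proposition~\ref{P:GMO}\,(ii) give a positive solution. After a shift in time it is bounded and classical. So (a) implies (b), and (b) clearly implies (c).

Now let $p\le p_*$ and $\gamma=N-\beta_*$. By Theorem~\ref{T:beta}\,(i), $0<\gamma<\min\{2,N\}$. By Lemma~\ref{L:F}\,(i), $F_{\beta_*}$ has a zero. Proposition~\ref{P:Z} gives a positive, rapidly decaying $Z$ with $L_\gamma^*Z\le0$. Since $\beta\ge\beta_*=N-\gamma$, Proposition~\ref{P:crit} excludes (c).
\end{proof}

\subsection{Explicit weights}

\begin{proof}[\bf Proof of Theorem~\ref{T:gap}]
In the variable $\sigma=r^4$ we have
\[
\Delta^2=q_1\partial_\sigma+q_2\sigma\partial_\sigma^2+q_3\sigma^2\partial_\sigma^3+256\,\sigma^3\partial_\sigma^4,
\]
where $q_1=8N(N+2)$, $q_2=16(N^2+14N+36)$ and $q_3=128(N+8)$. Put
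\[
a=2q_2,\qquad Z=\Big(1+\frac\sigma a\Big)^{-1},\qquad x=\frac\sigma{a+\sigma}\in[0,1),\qquad c=\frac{q_1}a<\frac14.
\]
Then $\frac14\theta Z=-xZ$. Since $6q_3\ge24\cdot256$,
\[
\frac{\Delta^2Z}Z=\frac{1-x}a\big(-q_1+2q_2x-6q_3x^2+24\cdot256\,x^3\big)\le(1-x)(x-c).
\]
Therefore
\[
\frac{L_\gamma^*Z}Z\le\frac\gamma4-c+cx-x^2\le\frac\gamma4-c+\frac{c^2}4\le\frac\gamma4-\frac{15}{16}c.
\]
The right side vanishes for $\gamma=\gamma_N$. Proposition~\ref{P:crit} applies with $\delta=4-\gamma_N$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{T:large}]
By \eqref{sing}, $4/(p_c-1)\ge N-4$ for $N\ge5$. For the converse, fix $\gamma\in(0,4)$. If $Z=h(s)$ with $s=r^2/(2\sqrt{N(N+2)})$, then
\[
L_\gamma^*Z=h''+\frac s2h'+\frac\gamma4h+\frac4Nsh'''+\frac4{N(N+2)}s^2h''''.
\]
Take $h=s(1+s^2/a)^{-k}$ with $k\ge2$ and $a=4(k+1)$. Put $x=s^2/(a+s^2)$ and $d=3k/(2k+2)$. A direct computation gives
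\[
\frac{h''+\frac s2h'}h=(1-x)(kx-d)+\frac12-kx\le\frac12-d+\frac{d^2}{4k}.
\]
The right side tends to $-1$ as $k\to\infty$. Fix $k$ such that it is less than $-\gamma/4$.

As $h$ is an odd rational function whose only real zero is a simple zero at $0$, we have $|sh'''|+|s^2h''''|\le C_kh$ for $s\ge0$. Hence $L_\gamma^*Z\le0$ for all large $N$. Also $Z$ and its derivatives are $O(r^{-6})$. By Proposition~\ref{P:crit}, for these $N$ there is no nontrivial nonnegative supersolution with $\beta\ge N-\gamma$. Since $\gamma<4$ was arbitrary, the theorem follows.
\end{proof}

\subsection{Small solutions}

For small solutions the weight may change sign.

\begin{proof}[\bf Proof of Theorem~\ref{T:small}]
Fix $b$ with $\beta_*<b<\min\{\beta,N\}$ and put $\gamma=N-b$. The function $Z_2=-(1+|y|^2)^{-(N+1)/2}$ satisfies $L_\gamma^*Z_2/|Z_2|\to(b+1)/4$ at infinity. So $L_\gamma^*Z_2\ge|Z_2|/4$ outside some ball $B$.

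By Lemma~\ref{L:F}\,(i), $F_b$ takes both signs. We can therefore choose a radial $\Psi\in C_c^\infty(\R^N)$ with $\Psi\ge0$, $\Psi>0$ on $\overline B$ and $\int F_b\Psi\,dy=0$. For the Fourier transform of $\Psi$, the last condition reads
\[
\int_0^\infty e^{-k^4}k^{b-1}\widehat\Psi(k)\,dk=0.
\]
Hence, for $\xi\ne0$,
\[
\widehat Z_1(\xi):=4\int_1^\infty e^{|\xi|^4(1-\mu^4)}\mu^{b-1}\widehat\Psi(\mu\xi)\,d\mu=-4\int_0^1e^{|\xi|^4(1-\mu^4)}\mu^{b-1}\widehat\Psi(\mu\xi)\,d\mu.
\]
The second expression is smooth at $0$. The first decays rapidly with all its derivatives. So $Z_1$ is a real radial Schwartz function. It satisfies $\big(|\xi|^4-\frac14(\xi\cdot\nabla+b)\big)\widehat Z_1=\widehat\Psi$, that is, $L_\gamma^*Z_1=\Psi$.

For small $\delta>0$, the function $Z=Z_1+\delta Z_2$ satisfies $L_\gamma^*Z\ge c|Z_2|$ on $\R^N$ with $c>0$. Since $|Z|\le C|Z_2|$, there is $\varepsilon_0>0$ such that
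\[
L_\gamma^*Z>0\qquad\text{and}\qquad L_\gamma^*Z\ge2\varepsilon_0|Z|.
\]

Let $u$ be as in the theorem. Put $v(x,t)=u(x,t+T)$, let $\zeta$ be as in \eqref{zeta}, and set $m(t)=\int v\zeta\,dx$. The function $v$ is bounded, and $\zeta(\cdot,t)$ and its derivatives are integrable. So $\zeta$ is an admissible test function, and $m$ has a locally absolutely continuous representative. From \eqref{zeta} and $v^{p-1}\le\varepsilon_0/t$ we obtain
\[
m'(t)=\int v(\partial_t\zeta-\Delta^2\zeta)\,dx+\int v^p\zeta\,dx\le-\frac12t^{-\gamma/4-1}\int v(x,t)\,(L_\gamma^*Z)(xt^{-1/4})\,dx\le0.
\]
On the other hand, $|m(t)|\le C(t+T)^{-\beta/4}t^{b/4}$. This tends to $0$ both as $t\to0$ and as $t\to\infty$. Hence $m'=0$ almost everywhere, and so $v=0$.
\end{proof}

\end{document}
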